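# Curvature pinching at infinity and simply connected ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrunin and Tuschmann proved that a simply connected end with cone structure at infinity and curvature $o(r^{-2})$ is a sphere times a ray, and that it does not collapse unless its dimension is four. We prove these conclusions, in all dimensions, under the hypothesis $\limsup r^2|K|\le 3/16$. They fail at $3/5$. When the radial curvature is asymptotically of one sign, we prove them in the optimal range of upper and lower curvature bounds, in particular whenever $\limsup r^2|K|<3/5$. In that case we also characterize, for arbitrary bounds, the simply connected manifolds that occur as cross-sections of ends.

## 0. Introduction

Throughout, $(M,g)$ is a complete noncompact Riemannian manifold of dimension $m\ge3$, and $r$ is the distance from a fixed point $p$. Denote by $K^{\max}$ and $K^{\min}$ the extreme sectional curvatures at a point, and put
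$$A^+=\max\{0,\ \limsup_{r\to\infty} r^2K^{\max}\},\qquad A^-=\max\{0,\ \limsup_{r\to\infty}(-r^2K^{\min})\}.$$
The number $A=\max\{A^+,A^-\}$ is the asymptotic curvature of [PT], and $M$ is called asymptotically flat if $A=0$.

**Definition.** *$M$ has* cone structure at infinity *if $(M,R^{-2}g,p)$ converges as $R\to\infty$, in the pointed Gromov–Hausdorff sense, to a metric cone based at its vertex.*

**Definition.** *A tangent plane at $x$ is* radial *if it is tangent to a minimal geodesic from $p$ to $x$. The radial curvature is* asymptotically of one sign *if $K\ge -o(r^{-2})$ on all radial planes, or $K\le o(r^{-2})$ on all radial planes.*

Petrunin and Tuschmann [PT, Theorem A], extending work of Greene, Petersen and Zhu [GPZ], studied asymptotically flat manifolds with cone structure at infinity. They showed that a simply connected end is homeomorphic to $\mathbb S^{m-1}\times[0,\infty)$, and that its cone is $\mathbb R^m$ if $m\neq4$. For $m=4$ they allowed also $\mathbb R^3$, which occurs, and the half-plane, which Li and Sun [LS] later excluded. We show that vanishing of $A$ can be replaced by a definite amount of pinching.

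**Theorem A.** *Let $M$ have cone structure at infinity and let $A<\infty$.*

(i) *Outside a compact domain, $M$ is a finite disjoint union of ends. Each end $N$ is diffeomorphic to $P\times[0,\infty)$ for a closed manifold $P$, its cross-section, and the rescalings of $N$ converge to a cone $C(\Sigma)$.*

(ii) *Assume one of the following:*

1. *$A\le 3/16$;*
2. *$4A^-+A^+<3$, and the radial curvature is asymptotically of one sign.*

*Then every simply connected end $N$ is diffeomorphic to $\mathbb S^{m-1}\times[0,\infty)$. If $m\ne4$, then moreover $N$ does not collapse. Namely, $\Sigma$ is an $(m-1)$-sphere with a $C^{1,\alpha}$ metric of curvature between $1-A^-$ and $1+A^+$ in the sense of Alexandrov, and*
$$(1+A^+)^{-\frac{m-1}2}\ \le\ \lim_{R\to\infty}\frac{\operatorname{vol}(N\cap B_R(p))}{\omega_mR^m}\ \le\ (1-A^-)^{-\frac{m-1}2},$$
*where $\omega_m$ is the volume of the Euclidean unit ball.*

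Part (i) is essentially known (see [PT] and [Y]) and is included to fix notation. For $A=0$ and $m\ne4$, part (ii) gives back the cone $\mathbb R^m$. A remark in [PT, §3] treats sufficiently small $A$ by a compactness argument, with a threshold that is not explicit and may depend on $m$. The constant in (1) is independent of the dimension.

The inequality in (2) holds whenever $A<3/5$, and it is optimal. For every $m\ge5$ and all $a,b\ge0$ with $4a+b=3$, there is an example with $A^-=a$, $A^+=b$ and radial curvature $o(r^{-2})$ for which (ii) fails. Its cross-section is a complex projective space if $m$ is odd, and a collapsing sphere if $m$ is even.

We do not know whether the sign condition can be dropped from (2). Without it, Theorem A and these examples only place the best constant between $3/16$ and $3/5$.

The sign condition is automatic if $A^-=0$ or $A^+=0$. So it suffices that one of the two curvature bounds be asymptotically zero: the conclusion holds if $A^-=0$ and $A^+<3$, and also if $A^+=0$ and $A^-<3/4$. Both constants are sharp. The first case has the following consequence, which for $A=0$ is the flatness statement of [PT, Theorem B] in these dimensions.

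**Corollary.** *Let $M$ be simply connected, of dimension $m\neq4$, with $K\ge0$ and $A<3$. Then for all $R>0$,*
$$\operatorname{vol}B_R(p)\ge(1+A)^{-\frac{m-1}2}\,\omega_mR^m .$$

For even $m\ge6$ the bound $3$ cannot be improved. The quotient $(\mathbb C^{m/2}\times \mathbb S^1)/\mathbb S^1$ by the diagonal action has $K\ge0$, $A=3$, and volume growth of order $R^{m-1}$.

Behind case (2) lies a description of simply connected ends that is valid for arbitrary curvature bounds. By the *transverse curvature* of a locally free isometric action we mean the curvature of its local quotients.

**Theorem B.** *Let $a,b>0$ and let $P$ be a closed simply connected manifold of dimension at least two. The following are equivalent.*

(a) *$P$ is the cross-section of an end of a manifold with cone structure at infinity, with $A^-<a$ and $A^+<b$, and with radial curvature asymptotically of one sign.*

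(b) *$P$ carries a Riemannian metric and a locally free isometric action of $\mathbb R^j$, for some $j\ge0$, whose transverse sectional curvatures lie in the interval $(1-a,1+b)$.*

The proofs run as follows. A collapsing simply connected end produces, in the limit of its rescalings, an abelian algebra of Killing fields. In [PT] the limit is flat and this algebra is analysed inside the Euclidean group. Here we sort the Killing fields by their growth along rays, much as one splits Jacobi fields into stable and unstable ones. This singles out a subalgebra $\mathfrak k$ that acts locally freely, and transversally to which large spheres have positive isotropic curvature. Berger's Bochner argument for $2$-forms [Be], in its transverse form, then forces $\mathfrak k=0$ unless $m=4$. What remains is the collapse of a positively pinched manifold with finite $\pi_2$, which is impossible by [PT2] and [FR]. The use of second cohomology as an obstruction to collapse comes from [PT2] and [PT, §1].

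Other results on small quadratic curvature decay are due to Lott [Lo], who assumes Euclidean volume growth. Chen and Li [CL] describe asymptotically flat ends under a holonomy condition. Li and Zhang [LZ] classify the asymptotic cones of Ricci-flat four-manifolds with quadratic curvature decay.

Section 1 collects preliminaries, Section 2 contains the proofs, and Section 3 discusses what is left open.

## 1. Preliminaries

From now on $M$ has cone structure at infinity, with cone $C$ and vertex $o$, and $A<\infty$. The letter $c$ stands for positive constants that may change from line to line.

**Charts.** Let $R_i\to\infty$, $g_i=R_i^{-2}g$ and $r_i=r/R_i$. Take points $x_i$ converging to a point of $C\setminus o$, and pull $g_i$ back by $\exp_{x_i}$ to a ball whose radius is a small fixed multiple of $r_i(x_i)$. By [Fu], a subsequence converges to a Riemannian ball $B$, in $C^{1,\alpha}$ and weakly in $W^{2,q}$ for all $\alpha<1$ and $q<\infty$. The deck transformations converge to a local Lie group $G$ of isometries, and $B/G$ is a ball in $C$.

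We call $B$ a *chart* and denote the limit of $r_i$ on $B$ again by $r$. The curvature tensor of $B$ is bounded, and $-A^-\le r^2K\le A^+$ almost everywhere.

Radial segments of $C$ lift to $B$. Hence through every point there passes a geodesic along which $r$ grows with unit speed. We call it a *ray*, and continue it through successive charts for $0<r<\infty$. Up to sign and additive constants, the distance functions from two points of a ray touch $r$ from above and from below at the points between them. So $r$ is of class $C^{1,1}$ and $|\nabla r|=1$. Put
$$f=r^2/2,\qquad Z=\nabla f,\qquad S=\nabla Z,\qquad t=\log r .$$
The tensor $S$ is symmetric and is bounded in terms of $m$ and $A$. Along a ray, a dot denotes the covariant derivative in $t$, and a prime that in $r$. Differentiating $\nabla_ZZ=Z$ in the sense of distributions gives
$$\dot S=S-S^2-R(\cdot,Z)Z. \tag{1.1}$$
The flow of $Z$ is bi-Lipschitz. By Fubini's theorem, $S$ is therefore Lipschitz and satisfies (1.1) along almost every ray. Integrated inequalities between continuous quantities then extend to all rays.

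The velocities of minimal geodesics from $p$ converge uniformly to $\nabla r$, since $r$ grows with unit speed along their limits. Consequently an asymptotic sign of the radial curvature passes to the weak limit as a sign of $R(\cdot,Z)Z$.

**The torus action.** Part (i) of Theorem A will use only the facts above. Let $N$ be a simply connected end, let $C(\Sigma)$ be its cone, and put $k=m-\dim C(\Sigma)$. We need the following form of the theorem of Cheeger, Fukaya and Gromov.

**Theorem** ([CFG], [Ro], [Ka]). *Let $k\ge1$. After passing to a subsequence, there are open sets $U_i\subset N$, effective fixed-point-free actions of $\mathbb T^k$ on $U_i$, and smooth invariant metrics $g_i'$ with the following properties. Each annulus $N\cap\{1/L\le r_i\le L\}$ lies in $U_i$ for large $i$, and on it:*

- *the diameters of the orbits tend to $0$;*
- *$g_i'-g_i$ and the difference of the Levi-Civita connections tend to $0$;*
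- *$-A^--o(1)\le r_i^2K_{g_i'}\le A^++o(1)$.*

The constructions are local; see [PRT, §1], and [PT, §2], [LS, §2] for their use on annuli. The last property is Rong's estimate [Ro], in the local form given by the first remark in [Ka]. If $k=0$ we take $g_i'=g_i$.

Choose a basis of the Killing fields of the action that is orthonormal for $|\xi|^2+|\nabla\xi|^2$ at a point with $r_i=1$. A Killing field satisfies
$$\nabla_X(\nabla\xi)=R(X,\xi). \tag{1.2}$$
Hence, along a subsequence, the basis converges in $C^1$ in all charts. We obtain a $k$-dimensional abelian algebra $\mathfrak t$ of Killing fields, tangent to the orbits of $G$ and satisfying (1.2) almost everywhere. These fields preserve $r$, so they commute with $Z$. That is, $\dot\xi=S\xi$.

The system of charts together with $r$ and $\mathfrak t$ will be called a *limit*; it is a megafold in the sense of [PT2]. A rescaled limit is a limit. By a diagonal argument, any sequence of limits subconverges to a limit, with $C^1$ convergence of the metrics and of the Killing fields.

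For $\xi,\eta\in\mathfrak t$, the function $\langle\xi,\eta\rangle/r^2$ descends to $C(\Sigma)\setminus o$. Let $\langle\xi,\eta\rangle_t$ be its mean over the level $r=e^t$, with respect to the Hausdorff measure of $\Sigma$. This is an inner product, because a nonzero Killing field cannot vanish on a hypersurface. By compactness of the family of limits,
$$|\xi|/r+|\nabla\xi|\le c\,|\xi|_t\qquad\text{on the level } r=e^t. \tag{1.3}$$

The equation $\dot\xi=S\xi$ and (1.2), (1.3) give a criterion that we use twice:

$(*)$ *If $\xi\in\mathfrak t$ has a zero, then it vanishes on the whole ray through this zero, and $|\nabla\xi|$ is constant on that ray. If in addition $\inf_t|\xi|_t=0$, then $\xi=0$.*

Call $x$ *regular* if $\dim\mathfrak t(x)=k$. As for any effective abelian isometric action, almost all points are regular. The regular set is a union of rays. The orbits of $G$ have dimension at most $k$, so at a regular point $H=\mathfrak t(x)^\perp$ is the normal space of the $G$-orbit. A geodesic issuing in a direction of $H$ projects, for a short time, to a geodesic of the cone. Along a unit speed geodesic of a cone, $f$ has second derivative $1$. Therefore, almost everywhere,
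$$\langle SX,Y\rangle=\langle X,Y\rangle\qquad\text{for }X,Y\in H. \tag{1.4}$$

**Curvature and cohomology.** For an orthonormal $4$-frame put
$$I=\tfrac14\,(K_{13}+K_{14}+K_{23}+K_{24}-2R_{1234}).$$
This is the isotropic curvature, normalized to be $1$ on the unit sphere. It is the mean of the values of the curvature operator on two unit bivectors. Berger's inequalities ([Be], [Kar]) say that $|R_{1234}|\le\frac23(K^{\max}-K^{\min})$, and that $|R(X,Y,U,V)|\le\frac43\max|K|$ for arbitrary unit vectors. In particular,
$$-a\le K\le b\quad\Longrightarrow\quad I\ge-\tfrac13(4a+b). \tag{1.5}$$
Transverse quantities will carry the superscript $T$.

**Lemma 1.** *Let $\mathbb R^j$ act isometrically and locally freely on a closed simply connected manifold $P$, and put $n=\dim P-j$.*

(a) *If $j\ge1$, then $n\ge2$, and $n=2$ implies $j=1$.*

(b) *If $n\ge3$, $K^T>0$ and $I^T>0$, then $j=0$ and $b_2(P)=0$.*

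*Proof.* Let $\xi_1,\dots,\xi_j$ generate the action. Let $\theta^1,\dots,\theta^j$ be the dual $1$-forms that vanish on the orthogonal complement of the orbits. The forms $d\theta^l$ are basic.

Suppose that $\sum c_l\,d\theta^l=d\gamma$ with $\gamma$ basic. Then $\sum c_l\theta^l-\gamma=du$ for a function $u$, and $\xi_lu=c_l$. At a maximum of $u$ we see that all $c_l$ vanish. Thus the basic cohomology satisfies $\dim H^2_B\ge j$.

Change the metric along the orbits so that the $\xi_l$ become orthonormal. The transverse metric is unchanged, and the orbits become totally geodesic. By basic Hodge theory [EH], each class in $H_B^2$ then contains a form $\omega$ that is closed and coclosed on the local quotients. Also, transverse divergences integrate to zero over $P$. If $n\le1$ there are no basic $2$-forms, and if $n=2$ the form $\omega$ is parallel. This proves (a).

For (b), write $\omega=\sum\lambda_i\,e^{2i-1}\wedge e^{2i}$ at a point. The curvature term in the transverse Bochner formula (compare [Be], [MW], [MRT]) is
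$$\sum_i\lambda_i^2\sum_{l\ne 2i-1,\,2i}\big(K^T_{2i-1,l}+K^T_{2i,l}\big)-4\sum_{i<l}\lambda_i\lambda_l\,R^T_{2i-1,2i,2l-1,2l}.$$
The terms belonging to a pair of planes $i<l$ add up to at least $4(\lambda_i^2+\lambda_l^2)\min I^T$. For odd $n$, the remaining terms are positive multiples of the $\lambda_i^2$. So the expression is positive wherever $\omega\ne0$, and integration gives $H^2_B=0$. ∎

Finally, we quote two results on positive pinching. Let $P$ be a closed simply connected Riemannian manifold with $0<\lambda\le K\le\Lambda$.

- If $\pi_2(P)$ is finite, the injectivity radius has a positive lower bound depending only on $\lambda$, $\Lambda$ and $\dim P$ ([PT2], [FR]).
- If $\Lambda<4\lambda$, the injectivity radius is at least $\pi/\sqrt\Lambda$ (Klingenberg, see [CE]), and $P$ is diffeomorphic to the standard sphere [BS].

## 2. Proofs

**Proof of part (i) of Theorem A.** We follow [PT]. By Section 1, the angles at $x$ between minimal geodesics from $p$ tend to $0$ as $x\to\infty$. A partition of unity gives a smooth unit vector field $W$ whose angle with all these geodesics tends to $0$.

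Far out, $r$ grows along the flow lines of $W$ at a rate close to $1$, so each flow line meets a given large sphere exactly once. The space of flow lines is therefore a closed smooth manifold. Its components are the cross-sections, and the flow gives the product structure. A hypersurface that meets each flow line of an end once and transversally is diffeomorphic to the cross-section of that end.

Large distance spheres in one end are connected, and different ends can be joined only through a fixed compact set. Hence the ends correspond to the components of $C\setminus o$, whose closures are the cones $C(\Sigma)$. ∎

**Proof of part (ii) of Theorem A.** Fix a simply connected end $N$ with cross-section $P$. The main step is the following lemma, whose proof is given at the end of this section.

**Key Lemma.** *Assume that $A\le3/16$, or that the radial curvature is asymptotically of one sign. Then there are a limit and a subspace $\mathfrak k\subset\mathfrak t$, whose nonzero elements have no zeros, such that almost everywhere*
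$$\langle SX,X\rangle\ge s|X|^2,\qquad r\,|\langle\nabla_X\xi,Y\rangle|\le\mu\,|\xi|\,|X|\,|Y| \tag{2.1}$$
*for all $\xi\in\mathfrak k$ and $X,Y\perp\mathfrak k$. In the first case one can take $s=0.66$ and $\mu=1/3$. In the second case one can take $s=1$ and $\mu=0$, and $S$ is the identity on $\mathfrak k^\perp$.*

We first transfer this information from the limit to $P$.

**Lemma 2.** *Let $\mathfrak k$ be a $j$-dimensional space of fields as in the Key Lemma, satisfying (2.1) with $s>0$, and let $\varepsilon>0$. For large $i$ there is a hypersurface $P_i\subset (U_i,g_i')$, diffeomorphic to $P$, with a locally free isometric action of $\mathbb R^j$ such that*
$$K^T\ge s^2-A^--\varepsilon,\qquad I^T\ge s^2-\tfrac13(4A^-+A^+)-\mu^2-\varepsilon .$$
*The sectional curvatures of the $P_i$ are uniformly bounded, and $\operatorname{vol}P_i\to0$ if $k\ge1$. If $\mu=0$ and $S$ is the identity on $\mathfrak k^\perp$, then also $K^T\le1+A^++\varepsilon$.*

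*Proof.* We smooth the distance function with a kernel, as in [CG]. Let $u_i$ be the average of $r_i^2/2$ over $\mathbb T^k$. These functions are uniformly Lipschitz on $\{1/4\le r_i\le4\}$ and converge uniformly to $f$. Let $\chi$ be a smooth radial bump function on $\mathbb R^m$, of integral $1$ and supported in the $\delta$-ball. On the local covers, with the metric $g_i'$, set
$$F_i(x)=\int\chi(|xz|)\,u_i(z)\,dz\Big/\int\chi(|xz|)\,dz .$$
This defines a smooth invariant function on $\{1/2\le r_i\le2\}$.

On the support of the kernel, the Hessian of $|xz|^2/2$ is $g_i'+O(\delta^2)$, the volume density in normal coordinates is $1+O(\delta^2)$, and $u_i-u_i(x)=O(\delta)$. Subtracting the constant $u_i(x)$ and differentiating under the integral therefore gives
$$\nabla^2F_i(x)=\int_{T_xM}\nabla^2\chi(v)\,u_i(\exp_xv)\,dv+O(\delta),$$
and an analogous formula for $\nabla F_i$.

Let $i\to\infty$ with $\delta$ fixed. Then $u_i$ is replaced by $f$. In coordinates on a chart whose Christoffel symbols vanish at $x$, we have $\exp_xv=v+O(|v|^{2+\alpha})$. After two integrations by parts, the integral becomes the $\chi$-weighted mean of $S$ near $x$, up to $O(\delta^\alpha)$. Likewise, $\nabla F_i$ becomes close to $Z$.

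Choose subspaces $\mathfrak k_i$ of the Lie algebra of $\mathbb T^k$ converging to $\mathfrak k$. For large $i$ they act locally freely on the annulus. In the following, "up to a small error" means up to an error that tends to $0$ when first $i\to\infty$ and then $\delta\to0$. The distribution $\mathfrak k^\perp$ is continuous. So $\nabla^2F_i$ is uniformly bounded, and on $\mathfrak k_i^\perp$ it satisfies, up to a small error, the bounds that $S$ satisfies on $\mathfrak k^\perp$.

The invariant hypersurface $P_i=\{F_i=1/2\}$ meets each flow line of $W$ once and transversally. Its second fundamental form is $\nabla^2F_i/|\nabla F_i|$, so its curvature is uniformly bounded. For the same reason it has a collar of volume at least $c\operatorname{vol}P_i$. If $k\ge1$ the volumes of the annuli tend to $0$, and hence $\operatorname{vol}P_i\to0$.

By the formulas of Gauss and O'Neill, the transverse curvature tensor is a sum of three terms. We estimate each up to a small error.

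- The ambient curvature contributes at least $-A^-$ to $K^T$. By (1.5) it contributes at least $-\frac13(4A^-+A^+)$ to $I^T$.
- The Gauss term has curvature operator at least $s^2$. It contributes at least $s^2$ to both $K^T$ and $I^T$.
- The O'Neill tensor is given by $\langle O_{XY},\xi\rangle=-\langle\nabla_X\xi,Y\rangle$, so $|O_{XY}|\le\mu$ for unit vectors. It contributes $3|O_{12}|^2\ge0$ to $K^T_{12}$.

The O'Neill contribution to $R^T_{1234}$ is $2\langle O_{12},O_{34}\rangle+\langle O_{13},O_{24}\rangle-\langle O_{14},O_{23}\rangle$. The last two terms are absorbed by the O'Neill contributions to $K_{13},K_{14},K_{23},K_{24}$. So the contribution to $I^T$ is at least $-\langle O_{12},O_{34}\rangle\ge-\mu^2$.

Adding the three terms gives the lower bounds. The upper bound follows from the same decomposition. ∎

We continue with part (ii). If $m=4$, then $P$ is diffeomorphic to $\mathbb S^3$ by the Poincaré conjecture [MT], and nothing more is claimed. So let $m\neq4$, and suppose that $k\ge1$.

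Apply the Key Lemma and Lemma 2. The quantity $s^2-\frac13(4A^-+A^+)-\mu^2$ is positive. In case (2) this is the hypothesis, and in case (1) it is at least
$$0.4356-\tfrac5{16}-\tfrac19>0.01 .$$
For small $\varepsilon$ we therefore have $K^T\ge c>0$ and $I^T>0$. By Lemma 1, $j\ge1$ would imply $\dim P=3$. Hence $j=0$.

So the $P_i$ have uniformly pinched positive curvature, and $\operatorname{vol}P_i\to0$. For $m=3$ this contradicts the Gauss–Bonnet theorem. For $m\ge5$, Lemma 1 gives $b_2(P)=0$. Then $\pi_2(P)$ is finite, and we contradict the injectivity radius estimate quoted in Section 1.

Thus $k=0$, and $S$ is the identity by (1.4). Lemma 2 with $\mathfrak k=0$ gives hypersurfaces $P_i$ with
$$1-A^--\varepsilon\le K\le1+A^++\varepsilon .$$
In both cases $4A^-+A^+<3$, so these are strictly quarter-pinched for small $\varepsilon$. Hence $P$ is diffeomorphic to $\mathbb S^{m-1}$.

As $i\to\infty$ and $\varepsilon\to0$, the $P_i$ converge to $\Sigma$ without collapse. This gives the statement about the metric of $\Sigma$. The rescaled annuli also converge without collapse, so the limit in Theorem A equals $\operatorname{vol}\Sigma/\operatorname{vol}\mathbb S^{m-1}$. Its upper bound is Bishop's inequality. Its lower bound follows from Klingenberg's estimate and Günther's inequality. ∎

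**Proof of the Corollary.** Nonnegatively curved manifolds have cone structure at infinity (see [K]). The curvature tends to zero at infinity, so the soul is flat by [GP]. Being simply connected, the soul is a point. Thus $M$ is diffeomorphic to $\mathbb R^m$, and its end is simply connected. Apply case (2) of Theorem A with $A^-=0$, and then the Bishop–Gromov inequality. ∎

**Proof of Theorem B.** The Key Lemma and Lemma 2 show that (a) implies (b).

Conversely, assume (b). Let $h$ be the transverse metric, and let $\theta^l$ be the forms from the proof of Lemma 1. Give $P\times\mathbb R$ a complete metric that on both ends equals
$$d\rho^2+\rho^2h+\sum_l(\theta^l)^2,\qquad\rho\ge1. \tag{2.2}$$
Locally this is a Riemannian submersion onto the cone $d\rho^2+\rho^2h$, with flat totally geodesic fibres. Its O'Neill tensor is $O(\rho^{-2})$, and the covariant derivative of that tensor is $O(\rho^{-3})$. So the curvature tensor is the pull-back of the curvature tensor of the cone, up to $O(\rho^{-3})$. It follows that
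$$A^-=\max\{0,\,1-\min K^T\},\qquad A^+=\max\{0,\,\max K^T-1\}.$$

The rescalings of each end converge to the cone over the quotient of $P$ by the closure of $\mathbb R^j$ in the isometry group. Minimal geodesics from a base point become tangent to $\partial_\rho$ at infinity, so the radial curvature is $o(r^{-2})$. This proves (a). ∎

The examples announced in the introduction are instances of (2.2). Let $4a+b=3$ and $n\ge2$, and scale $\mathbb{CP}^n$ so that its curvatures fill the interval $[1-a,1+b]$. For $m=2n+1$ take $P=\mathbb{CP}^n$ and $j=0$. For $m=2n+2$ take $P=\mathbb S^{2n+1}$ with the Hopf action; the cone then has dimension $m-1$. The choice $a=b$ gives $A=3/5$.

**Proof of the Key Lemma.** We begin with a splitting of $\mathfrak t$.

**Sublemma.** *Let $0\le\beta<1/2$, and suppose that $R(\cdot,Z)Z\le\beta(1-\beta)$ in all limits. Then there is a limit in which $\mathfrak t=\mathfrak s\oplus\mathfrak u$, where along every ray*

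- *$|\xi|/r^{\beta}$ is nonincreasing for $\xi\in\mathfrak s$;*
- *$|\eta|/r^{1-\beta}$ is nondecreasing for $\eta\in\mathfrak u$.*

*Such a splitting persists under rescaling and under passage to limits.*

*Proof.* Killing fields are Jacobi fields, so $|\xi|''\ge-\beta(1-\beta)|\xi|/r^2$ along rays. This says that $|\xi|/r^\beta$ is a convex function of $\tau=r^{1-2\beta}$. Let $n_\xi(\tau)$ be its maximum over the level set. Then $n_\xi$ is convex in $\tau$, and for fixed $\tau$ it is a norm in $\xi$.

Start with any limit. Let $\mathfrak s$ consist of the fields for which $n_\xi$ stays bounded as $\tau\to\infty$. For these, $n_\xi$ is nonincreasing. Let $\mathfrak w$ be a complement of $\mathfrak s$. By convexity and compactness of the unit sphere of $\mathfrak w$, we have $n_\eta(1)/n_\eta(\tau)\to0$ uniformly in $\eta\in\mathfrak w\setminus0$. Convexity also gives
$$n_\eta(\sigma\tau)\le n_\eta(1)+\sigma\,n_\eta(\tau)\qquad\text{for }1/\tau\le\sigma\le1 .$$

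Rescale so that the level $\tau$ becomes the level $1$, let $\tau\to\infty$, and pass to a limit. The space $\mathfrak w$ subconverges to a space $\mathfrak u$ on which $n_\eta(\sigma)\le\sigma n_\eta(1)$ for $\sigma\le1$. The space $\mathfrak s$ subconverges to a space, again called $\mathfrak s$, on which $n_\xi$ is nonincreasing. These two spaces meet only in $0$, so they are complementary.

On each ray, $|\xi|/r^\beta$ is convex in $\tau$ and bounded at infinity, while $|\eta|/r^\beta$ is convex and tends to $0$ as $\tau\to0$. This gives the two monotonicity properties. Both pass to limits and force the limiting spaces to meet trivially. ∎

*The case $A\le3/16$.* Apply the Sublemma with $\beta=1/4$, and put $\mathfrak k=\mathfrak s$ and $j=\dim\mathfrak k$. For $\xi\in\mathfrak k$ we have $|\xi|_t\to0$ as $t\to\infty$. By $(*)$, nonzero elements of $\mathfrak k$ have no zeros. By (1.3), $\nabla\xi\to0$ at infinity. Along a ray,
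$$\int_r^\infty|\xi|\,\rho^{-2}\,d\rho\le\frac{4|\xi|}{3r}.$$
By (1.2) and Berger's inequality, $(\nabla\xi)'$ has operator norm at most $\frac43\cdot\frac3{16}|\xi|/r^2$. The Jacobi equation gives $|\xi''|\le\frac3{16}|\xi|/r^2$. Integrating from infinity, we obtain
$$r|\nabla_X\xi|\le\tfrac13|\xi|\,|X|,\qquad |S\xi|=r|\xi'|\le\tfrac14|\xi|. \tag{2.3}$$
This proves the second inequality in (2.1).

For $\eta\in\mathfrak u$ we integrate from $0$ instead:
$$|S\eta-\eta|=\Big|\int_0^r\rho\,\eta''\,d\rho\Big|\le\tfrac3{16}\cdot\tfrac43\,|\eta|=\tfrac14|\eta| .$$
At a regular point let $v=X+\eta$ with $X\in H$ and $\eta\in\mathfrak u$. By (1.4),
$$\langle(S-1)v,v\rangle=\langle(S-1)\eta,\,2X+\eta\rangle\ge-\tfrac12|v|^2 .$$
The vectors $v$ form a space of dimension $m-j$. Hence the $(j+1)$-st smallest eigenvalue $\lambda$ of $S$ is at least $1/2$.

By (1.1), along almost every ray $\dot\lambda\ge(\lambda-\frac14)(\frac34-\lambda)$. If $\lambda$ were smaller than $3/4$ somewhere, it would be smaller than $1/2$ at some earlier time. Thus $m-j$ eigenvalues of $S$ are at least $3/4$. By (2.3), the remaining $j$ eigenvalues lie in $[-\frac14,\frac14]$.

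Let $E_0$ and $E_1$ be the sums of the eigenspaces of the small and of the large eigenvalues, and put $S_0=S|_{E_0}$. By (2.3), $\mathfrak k(x)$ is the graph of a linear map $L\colon E_0\to E_1$, and
$$|S_0e|^2+\tfrac9{16}|Le|^2\le\tfrac1{16}\big(|e|^2+|Le|^2\big).$$
Equivalently, $L^*L\le\frac18-2S_0^2$.

A vector orthogonal to $\mathfrak k(x)$ has the form $X=y-L^*y$ with $y\in E_1$. For $s=0.66$,
$$\langle(S-s)X,X\rangle\ge0.09\,|y|^2-\big|(s-S_0)^{1/2}L^*y\big|^2 .$$
The operator in the last term is the adjoint of $L(s-S_0)^{1/2}$. Its squared norm is therefore at most
$$\max_{|z|\le1/4}(0.66-z)\big(\tfrac18-2z^2\big)\le\max_z\big(0.0825-0.125z-0.82z^2\big)<0.09 .$$
This proves the first inequality in (2.1).

*The case of radial curvature of one sign.* Now $R(\cdot,Z)Z$ has a fixed sign in all limits. We proceed in four steps.

**Step 1. Fields of linear growth.** Suppose that $R(\cdot,Z)Z\ge0$. By (1.1), the largest eigenvalue of $S$ satisfies $\dot\lambda\le\lambda-\lambda^2$. It is bounded as $t\to-\infty$, so $S\le1$. Hence $|\xi|/r$ is nonincreasing along rays for every $\xi\in\mathfrak t$.

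Suppose instead that $R(\cdot,Z)Z\le0$. In this case we consider only limits that split as in the Sublemma with $\beta=0$. For a solution of $\dot J=SJ$ along a ray, put
$$y=|J|^2/r^2,\qquad w=|(S-1)J|/r .$$
Then $\dot y=2\langle(S-1)J,J\rangle/r^2$, and (1.1) gives
$$\ddot y+\dot y\ge2w^2. \tag{2.4}$$

In both cases it follows that $|\eta|/r$ is constant along all rays if and only if $S\eta=\eta$ almost everywhere. Let $\mathfrak t_0\subset\mathfrak t$ be the space of these fields, and choose the limit so that $\dim\mathfrak t_0$ is maximal.

For $\eta\in\mathfrak t_0$ and any $\xi\in\mathfrak t$, the function $\langle\xi,\eta\rangle/r^2$ is constant along rays. So the orthogonal complement $\mathfrak k$ of $\mathfrak t_0$ with respect to $\langle\cdot,\cdot\rangle_t$ does not depend on $t$.

**Step 2. The other fields grow or decay exponentially.** For nonnegative radial curvature put $\mathfrak k_-=\mathfrak k$ and $\mathfrak k_+=0$. For nonpositive radial curvature we have $\mathfrak s\subset\mathfrak k$ and $\mathfrak t_0\subset\mathfrak u$, and we put $\mathfrak k_-=\mathfrak s$ and $\mathfrak k_+=\mathfrak u\cap\mathfrak k$. In both cases $\mathfrak k=\mathfrak k_-\oplus\mathfrak k_+$. Along rays, $|\xi|/r$ is nonincreasing for $\xi\in\mathfrak k_-$ and nondecreasing for $\xi\in\mathfrak k_+$.

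We claim that for some $T>0$ and all $t$,
$$|\xi|_{t\mp T}\le\tfrac12|\xi|_t\qquad\text{for }\xi\in\mathfrak k_\pm. \tag{2.5}$$
Otherwise, for every $n$ there are a field in $\mathfrak k_\pm$ and an interval of length $2n^2$ on which its norm changes by a factor less than $2$. On some subinterval of length $2n$ the factor is less than $2^{1/n}$. Rescale so that this subinterval is centred at $t=0$, and pass to a limit. We obtain a nonzero field for which $|\xi|_t$ is constant. By monotonicity, $|\xi|/r$ is then constant along all rays. This field is orthogonal to the limit of $\mathfrak t_0$, which contradicts maximality.

By (2.5) and (1.3), the function $\langle\xi,\eta\rangle/r^2$ vanishes for $\xi\in\mathfrak k_\pm$ and $\eta\in\mathfrak t_0$. Thus $\mathfrak k$ and $\mathfrak t_0$ are pointwise orthogonal.

Suppose that $\xi=\xi_-+\xi_+\in\mathfrak k$ has a zero. On the ray through that zero, $|\xi_-|/r=|\xi_+|/r$. This function is both nonincreasing and nondecreasing, and it tends to $0$ at infinity, so it vanishes. By $(*)$, $\xi_-=\xi_+=0$.

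The same arguments apply to all limits of rescalings of our limit. By compactness, there is a constant $c$ such that
$$|\xi_-|_t+|\xi_+|_t\le c\,|\xi|/r\qquad\text{for }\xi\in\mathfrak k,\text{ at every point of the level }r=e^t. \tag{2.6}$$

**Step 3. $S$ is the identity on $\mathfrak k^\perp$.** At regular points $\mathfrak k^\perp=H\oplus\mathfrak t_0$, so it suffices to treat $H$. If $S\le1$, the claim follows at once from (1.4).

Let $R(\cdot,Z)Z\le0$, and fix a regular ray along which (1.1) and (1.4) hold. Write a solution of $\dot J=SJ$ as $J=X+\zeta(t)$, with $X\in H$ and $\zeta(t)\in\mathfrak t$. Let $\partial_t\zeta$ denote the derivative of $\zeta$ as a curve in $\mathfrak t$. Then $\dot X=SX-\partial_t\zeta$.

Pairing this equation with $X$ and using (1.4) shows that $|X|/r$ is constant. Pairing it with $\xi\in\mathfrak t$, and differentiating $\langle X,\xi\rangle=0$, gives
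$$\langle\partial_t\zeta,\xi\rangle=2\langle SX,\xi\rangle .$$
The right side vanishes for $\xi\in\mathfrak t_0$. So $\partial_t\zeta\in\mathfrak k$, and by (2.6) the norms $|\partial_t\zeta_\pm|_t$ are bounded. By (2.5), after adding an element of $\mathfrak t$ to $J$, we may assume that
$$\zeta(t)=\int_{-\infty}^t\partial_t\zeta_-\ -\int_t^{\infty}\partial_t\zeta_+ .$$
Then $\zeta(t)\in\mathfrak k$ and $|\zeta(t)|_t$ is bounded. Hence $y$ and $\dot y$ are bounded on $\mathbb R$. Now (2.4) shows that $y$ is nondecreasing and that $w\in L^2(\mathbb R)$.

For $\xi\in\mathfrak k_\pm$, the function $\langle J,\xi\rangle/r^2$ tends to $0$ as $t\to\mp\infty$. Its derivative is at most $2w|\xi|/r$ in absolute value. By (2.5) and (1.3), for some $\kappa>0$,
$$|\langle J,\xi\rangle|/r^2\le c\,|\xi|_t\int_{\mathbb R} e^{-\kappa|t-t'|}\,w(t')\,dt' .$$
The integral tends to $0$ as $t\to\infty$. Taking $\xi=\zeta_\pm(t)$ and using (2.6), we get $|\zeta|/r\to0$ as $t\to\infty$.

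But $|\zeta|^2/r^2=y-|X|^2/r^2$ is nondecreasing. Hence $\zeta=0$ and $y$ is constant. By (2.4), $w=0$, that is, $SX=X$. The value of $X$ at one point of the ray was arbitrary, so the claim follows.

**Step 4. The O'Neill tensor vanishes.** Let $\theta$ be the $\mathfrak k$-valued $1$-form with kernel $\mathfrak k^\perp$ and with $\theta(\xi)=\xi$ for $\xi\in\mathfrak k$. It is of class $C^1$.

By Step 3, $S$ preserves $\mathfrak k(x)$. Since $\dot\xi=S\xi$, both $\mathfrak k(x)$ and its orthogonal complement are parallel along rays. The flow $\Phi_t$ of $Z$ therefore preserves $\mathfrak k^\perp$ and multiplies lengths in it by $e^t$. It also preserves the fields in $\mathfrak k$. So it preserves $\theta$, and hence $d\theta$.

Take $X,Y\perp\mathfrak k$ at a point where $\Phi_t$ is differentiable for all integers $t$. Put $X_t=d\Phi_t(X)$ and $Y_t=d\Phi_t(Y)$. The element $\zeta=d\theta(X_t,Y_t)\in\mathfrak k$ does not depend on $t$, and
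$$\langle\zeta,\xi\rangle=2\langle\nabla_{X_t}\xi,Y_t\rangle\qquad\text{for }\xi\in\mathfrak k .$$
Take $\xi=\zeta$. By (2.6) and (1.3), we obtain $|\zeta|_t^2\le c\,|\zeta|_t$ for all integers $t$, with $c$ independent of $t$. In view of (2.5) and (2.6), this forces $\zeta=0$.

Thus $\langle\nabla_X\xi,Y\rangle=0$ almost everywhere, and by continuity everywhere. This is (2.1) with $\mu=0$, and the Key Lemma is proved. ∎

## 3. Remarks and Open Questions

**Question 1.** Does part (ii) of Theorem A hold whenever $4A^-+A^+<3$? In particular, is $3/5$ the optimal constant for all $m\ge5$?

The answer is yes when the cross-section has nonzero Euler characteristic, since the torus actions of Section 1 have no fixed points and so $k=0$. This covers $m=5$.

In general our argument loses in two places. The sizes of the Killing fields may oscillate from scale to scale, which lowers $s$. The directions orthogonal to $\mathfrak k$ may fail to be integrable, which makes $\mu$ positive. We do not expect $3/16$ to be optimal. The splitting in the Sublemma is available as long as $A^+<1/4$, and beyond that value a different idea seems to be needed.

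**Question 2.** Can the sign condition on the radial curvature be replaced by $\operatorname{Ric}\ge-o(r^{-2})$?

A positive answer would extend the description in Theorem B to simply connected conical ends of Ricci-flat manifolds with quadratic curvature decay.

**Remark.** The assumption of cone structure enters through the regularity of $r$ in the charts and through (1.4). Nothing is claimed here about ends without cone structure.
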